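\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmi}{Theorem}
\renewcommand{\thethmi}{\Alph{thmi}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{defi}{Definition}

\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\fA}{\mathfrak A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\act}[1]{\overset{#1}{\curvearrowright}}

\begin{document}

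\title{Approximate conjugacy of hyperfinite actions\\ by pulling back towers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of G.~Elek, a hyperfinite measure-preserving action of a countable
group is determined up to approximate conjugacy by its invariant random subgroup.
We prove this from the Radon--Nikodym theorem and the isomorphism theorem for
measure spaces alone. The proof maps one action onto the other in an almost
equivariant way and pulls back a family of towers. It needs no graphings, no
disintegration and no auxiliary action.

The same argument respects a prescribed finite partition. This leads to short
proofs of A.~Giraud's theorems on the model theory of hyperfinite actions.
\end{abstract}

\tableofcontents

\section{Introduction}

The Rokhlin lemma implies that an aperiodic measure-preserving transformation can
be conjugated so as to agree with any other one outside a set of arbitrarily small
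measure \cite[Thm.~2.4]{KechrisGlobal}. One takes a tall tower for each
transformation, matches the two bases, and follows the orbits upwards. This paper
concerns the corresponding statement for actions of countable groups, which need
not be free.

Throughout, $\Gamma$ is a countable group, a \textbf{standard probability space}
is a copy of $[0,1]$ with Lebesgue measure, and \textbf{pmp} stands for
probability measure-preserving. Two pmp actions $\Gamma\act{\alpha}(X,\mu)$ and
$\Gamma\act{\beta}(Y,\nu)$ are \textbf{approximately conjugate} if, given a finite
$S\subseteq\Gamma$ and $\eps>0$, one can find a pmp bijection $\rho\colon X\to Y$
with
\[
\mu(\{x : \rho(sx)=s\rho(x)\text{ for all }s\in S\})>1-\eps .
\]
At each point $x$ of this set we have $\Stab(x)\cap S=\Stab(\rho(x))\cap S$. So
approximate conjugacy preserves the distribution $\theta_\alpha=\Stab_*\mu$ of the
stabilizer. This is a conjugation-invariant measure on the space
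$\Sub(\Gamma)\subseteq\{0,1\}^\Gamma$ of subgroups, known as the
\textbf{invariant random subgroup} (IRS) of $\alpha$. It is a complete invariant
for the following class of actions, which contains all pmp actions of amenable
groups \cite{OW}.

\begin{defi}
The action $\alpha$ is \textbf{hyperfinite} if, given a finite $S\subseteq\Gamma$
and $\eps>0$, some pmp action of a finite group $G$ on $(X,\mu)$ satisfies
$\mu(\{x : Sx\subseteq Gx\})>1-\eps$.
\end{defi}

\begin{thmi}[G.~Elek, {\cite[Thm.~9]{Elek}}]\label{A}
Hyperfinite pmp actions $\alpha$ and $\beta$ of $\Gamma$ on standard probability
spaces are approximately conjugate whenever $\theta_\alpha=\theta_\beta$.
\end{thmi}

Elek obtained this within the limit theory of bounded degree graphs. The simplest
earlier proof that we know of is due to A.~Giraud \cite[Section~2]{Giraud}; see
\cite[Section~4]{HL} for a recent discussion of the theorem. Giraud first treats
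the case where $\alpha$ is a factor of $\beta$. She shows that the factor map
preserves stabilizers, passes to colored graphings, sorts their finite pieces by
isomorphism type, and builds compatible transversals by induction. For the general
case she disintegrates both measures over $\Sub(\Gamma)$, forms the relatively
independent joining, computes its IRS, and compares each of $\alpha$ and $\beta$
with this third action.

We give a direct proof, based on the observation that an exact factor map is more
than is needed. Fix finitely many towers which almost fill $Y$. They involve only
a finite set $K\subseteq\Gamma$. Hence they can be pulled back, with little loss,
by any pmp map $\varphi\colon X\to Y$ which respects the action of $K$ at most
points. Such a map exists between the two given actions, and it is easy to build
because \emph{it need not be injective}. We take much more invariant towers in
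$X$, spread each base over $Y$ with the density dictated by its stabilizers, and
extend along the towers. For free actions, each base is simply stretched over the
whole of $Y$. There is thus no separate factor case and no third action. Since the
levels of a tower are indexed by group elements, there are no graph isomorphisms
to keep track of either. The complete proof is in
Sections~\ref{s:towers}--\ref{s:proof}.

Each ingredient has antecedents. The construction of $\varphi$ is a form of the
classical painting of names on Rokhlin towers (see \cite[Chapter~15]{Glasner}).
Conditioning a decomposition into finite pieces on the underlying graph is an idea
of O.~Schramm \cite{Schramm}, and the outcome is a fractional partition in the
sense of L.~Lov\'asz \cite{Lovasz}. Both use it to transfer hyperfiniteness. Finite
pieces are pulled back along exact factor maps in \cite{Elek,Giraud}, and our last
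step, the matching of bases, is the classical one, which also ends Giraud's factor
case. A related result for the weaker relation of local-global equivalence is
\cite[Thm.~10.3]{HLS}. Our contribution is to combine these ingredients through an
approximate factor map from one action to the other.

The proof adapts at once to spaces equipped with finite partitions
(Theorem~\ref{colored}). In \cite{Giraud} this refinement is proved when one
action is a factor of the other. Having it in general shortens the model-theoretic
part of that paper as well. Call an IRS $\theta$ \textbf{hyperfinite} if it comes
from a hyperfinite action, and let $\fA_\theta$ be the continuous theory of
$\Gamma$-actions with IRS $\theta$ on atomless measure algebras. In
Section~\ref{s:model} we reprove the following two results, the first without any
amalgamation argument.

\begin{thmi}[A.~Giraud, \cite{Giraud}]\label{B}
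For hyperfinite $\theta$, the theory $\fA_\theta$ is complete and model complete.
It eliminates quantifiers once the supports of the elements of $\Gamma$ are named
by constants.
\end{thmi}

\begin{thmi}[A.~Giraud, \cite{Giraud}]\label{C}
For hyperfinite $\theta$, the theory $\fA_\theta$ is stable. Sets $A$ and $B$ are
independent over $C$ in the sense of non-dividing exactly when the algebras
$\dcl(A)$ and $\dcl(B)$ are conditionally independent over $\dcl(C)$.
\end{thmi}

\section{Approximate conjugacy of hyperfinite actions}

In this section $\Gamma\act{\alpha}(X,\mu)$ and $\Gamma\act{\beta}(Y,\nu)$ are pmp
actions on standard probability spaces. Sets and maps are Borel, and
measure-preserving bijections are understood up to null sets. The letters
$E,F,K,L,S$ denote finite subsets of $\Gamma$ \emph{containing the identity}. It
is enough to consider such sets in the definitions above.

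We use the \textbf{isomorphism theorem} \cite[17.41]{KechrisDST}: two atomless
finite measures of the same mass on standard Borel spaces are isomorphic. In
particular, if $A\subseteq X$ and $B\subseteq Y$ satisfy $\mu(A)\le\nu(B)$, there
is a measure-preserving bijection from $A$ onto a subset of $B$.

\subsection{Towers}\label{s:towers}

\begin{definition}
Two points $x,y$, each taken from $X$ or $Y$, have the same \textbf{$K$-pattern},
written $x\equiv_K y$, if
\[
gx=hx\iff gy=hy\qquad\text{for all }g,h\in K .
\]
\end{definition}

There are finitely many $K$-patterns, and the $K$-pattern of $x$ is determined by
$\Stab(x)\cap K^{-1}K$. Clearly
\begin{equation}\label{shift}
x\equiv_L y\ \text{ and }\ Kg\subseteq L\quad\Longrightarrow\quad gx\equiv_K gy .
\end{equation}

\begin{definition}
A \textbf{tower} in $X$ is a pair $(F,A)$, with \textbf{base} $A\subseteq X$, whose
\textbf{levels} $gA$, $g\in F$, are pairwise disjoint. It is \textbf{$K$-pure} if
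all points of $A$ have the same $KF$-pattern. In that case the set
\[
F^\circ=\{g\in F : Kga\subseteq Fa\}\qquad(a\in A)
\]
depends on $a$ only through this pattern, and we call $F^\circ A$ the
\textbf{interior} of the tower. A \textbf{$K$-castle} is a countable family of
$K$-pure towers whose levels partition $X$. Its interior is the union of the
interiors of its towers.
\end{definition}

Both maps that we construct will be defined on bases and then extended as follows.

\begin{lemma}\label{extension}
Let $(F,A)$ be a tower in $X$, and extend a map $f\colon A\to Y$ to $FA$ by
$f(ga)=gf(a)$ for $g\in F$, $a\in A$. If such a point $x=ga$ satisfies
$Kx\subseteq Fa$ and $f(a)\equiv_{KF}a$, then $f(x)\equiv_K x$ and $f(kx)=kf(x)$
for all $k\in K$.
\end{lemma}

\begin{proof}
The first assertion is \eqref{shift}. Given $k\in K$, take $h\in F$ with $kga=ha$.
Both $kg$ and $h$ lie in $KF$, so $kgf(a)=hf(a)$. This says that $kf(x)=f(kx)$.
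\end{proof}

\subsection{Hyperfiniteness}

\begin{lemma}\label{castle}
If $\alpha$ is hyperfinite, then for all $K$ and all $\delta>0$ there is a
$K$-castle in $X$ whose interior has measure greater than $1-\delta$.
\end{lemma}

\begin{proof}
Take a finite group $G$ acting on $X$ with
$\mu(\{x : Kx\subseteq Gx\})>1-\delta$. The finite sets $T(x)=Gx\cap\Gamma x$
partition $X$. Identify $X$ with $[0,1]$, and let $R=\{a : a=\min T(a)\}$. For
$a\in R$ let $F$ be the first set, in a fixed enumeration, such that $g\mapsto ga$
is a bijection $F\to T(a)$. Partition $R$ according to $F$ and the $KF$-pattern of
$a$. The countably many pieces are Borel, and they are the bases of a $K$-castle.
A point $x$ is in its interior if and only if $Kx\subseteq T(x)$, that is,
$Kx\subseteq Gx$.
\end{proof}

\subsection{Invariant random subgroups}

The equality of the two IRSs enters only through the next lemma, which turns
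subsets of $X$ into measures on $Y$.

\begin{lemma}\label{transfer}
Suppose that $\theta_\alpha=\theta_\beta$. One can assign to each $A\subseteq X$ a
measure $\nu_A\ll\nu$ of mass $\mu(A)$ in such a way that:
\begin{enumerate}
\item $\sum_n\nu_{A_n}=\nu$ for every countable partition $(A_n)$ of $X$;
\item $g_*\nu_A=\nu_{gA}$ for every $g\in\Gamma$;
\item if all points of $A$ have a given $K$-pattern, so does $\nu_A$-almost every
point of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\theta$ for the common IRS. The measure $\Stab_*(\mu|_A)$ is at most
$\theta$, so it has a density $p_A$ with respect to $\theta$. Set
\[
d\nu_A(y)=p_A(\Stab(y))\,d\nu(y).
\]
The densities of the members of a partition sum to $1$, which gives the first
property. Since $\Stab$ is equivariant and $\mu$ and $\theta$ are invariant,
$p_{gA}(gHg^{-1})=p_A(H)$ for $\theta$-almost every $H$. With the invariance of
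$\nu$, this gives the second. Finally
$\Stab_*\nu_A=p_A\theta=\Stab_*(\mu|_A)$, which gives the mass of $\nu_A$ and the
third property.
\end{proof}

For free actions, $\nu_A=\mu(A)\nu$. In general $\nu_A(B)$ is the mass of
$A\times B$ in the joining used in \cite{Giraud}, but we never need these numbers
to come from a measure on $X\times Y$.

\subsection{The proof of Theorem \ref{A}}\label{s:proof}

\subsubsection{An approximate factor map}

\begin{proposition}\label{map}
Suppose that $\alpha$ is hyperfinite and $\theta_\alpha=\theta_\beta$. For all $K$
and all $\delta>0$ there are a map $\varphi\colon X\to Y$ with $\varphi_*\mu=\nu$
and a set $X_0\subseteq X$ with $\mu(X_0)>1-\delta$ such that
\[
\varphi(x)\equiv_K x\quad\text{and}\quad\varphi(kx)=k\varphi(x)
\qquad\text{for all }x\in X_0,\ k\in K .
\]
\end{proposition}

\begin{proof}
Let $(F_i,A_i)_i$ be a $K$-castle given by Lemma~\ref{castle}. The measures
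$\mu|_{A_i}$ and $\nu_{A_i}$ are atomless and have the same mass, so we can define
$\varphi$ on $A_i$ with $\varphi_*(\mu|_{A_i})=\nu_{A_i}$. Extend it by
$\varphi(ga)=g\varphi(a)$ for $g\in F_i$, $a\in A_i$. By Lemma~\ref{transfer},
\[
\varphi_*\mu=\sum_i\sum_{g\in F_i}g_*\nu_{A_i}
=\sum_i\sum_{g\in F_i}\nu_{gA_i}=\nu ,
\]
and $\varphi(a)\equiv_{KF_i}a$ for almost every $a\in A_i$. By
Lemma~\ref{extension}, the two required properties hold at almost every point of
the interior of the castle.
\end{proof}

\subsubsection{Pulling back towers}

\begin{proof}[Proof of Theorem \ref{A}]
Fix $S$ and $\eps>0$. Apply Lemma~\ref{castle} to $\beta$ and keep finitely many
towers. This gives disjoint $S$-pure towers $(E_1,B_1),\dots,(E_n,B_n)$ in $Y$
with
\[
\sum_j|E_j^\circ|\,\nu(B_j)>1-\frac\eps2 .
\]
Take $\varphi$ and $X_0$ from Proposition~\ref{map}, with $K=\bigcup_jSE_j$ and
$\delta=\eps/(2|K|)$, and put
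\[
C_j=X_0\cap\varphi^{-1}(B_j).
\]
For $g\in E_j$ we have $gC_j\subseteq\varphi^{-1}(gB_j)$, so the $(E_j,C_j)$ are
disjoint towers in $X$. Since $\varphi(x)\equiv_K x$ on $X_0$, the points of $C_j$
have the same $SE_j$-pattern as those of $B_j$. Hence $(E_j,C_j)$ is $S$-pure,
with the same set $E_j^\circ$. Since $\varphi_*\mu=\nu$ and the $B_j$ are
disjoint, the numbers $\nu(B_j)-\mu(C_j)$ are nonnegative and sum to at most
$\delta$.

Define $\rho$ on each $C_j$ to be any measure-preserving bijection onto a subset
of $B_j$, and extend it by $\rho(gc)=g\rho(c)$ for $g\in E_j$, $c\in C_j$. The
levels $gB_j$ are disjoint, so $\rho$ is a measure-preserving bijection between a
subset of $X$ and a subset of $Y$. Their complements have equal measure, so $\rho$
extends to a pmp bijection $X\to Y$.

We have $\rho(c)\equiv_{SE_j}c$ for $c\in C_j$. By Lemma~\ref{extension},
$\rho(sx)=s\rho(x)$ for all $s\in S$ and almost all $x\in\bigcup_jE_j^\circ C_j$.
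As $|E_j^\circ|\le|K|$, this set has measure
\[
\sum_j|E_j^\circ|\,\mu(C_j)\ \ge\ \sum_j|E_j^\circ|\,\nu(B_j)-|K|\delta\ >\ 1-\eps .
\qedhere
\]
\end{proof}

\subsection{Two complements}

The proof of Theorem~\ref{A} is complete. The two results below strengthen it in
view of Section~\ref{s:model}.

\subsubsection{Prescribing a finite partition}

Let $\chi\colon X\sqcup Y\to Q$ be a coloring by a finite set $Q$. The
\textbf{name} of a point $x$ is
\[
\sigma(x)=\bigl(\Stab(x),(\chi(gx))_{g\in\Gamma}\bigr)\in\Sub(\Gamma)\times Q^\Gamma .
\]
The map $\sigma$ is equivariant for the action
$\gamma\cdot(H,(w_g)_g)=(\gamma H\gamma^{-1},(w_{g\gamma})_g)$.

\begin{theorem}\label{colored}
If $\alpha$ and $\beta$ are hyperfinite and $\sigma_*\mu=\sigma_*\nu$, then their
approximate conjugacy is witnessed by bijections $\rho$ such that
$\chi(\rho(x))=\chi(x)$ for almost every $x$.
\end{theorem}

\begin{proof}
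Add to the definition of $x\equiv_Ky$ the condition that $\chi(gx)=\chi(gy)$ for
all $g\in K$. There are still finitely many $K$-patterns, they are determined by
names, and \eqref{shift} still holds. Thus
Sections~\ref{s:towers}--\ref{s:proof} apply word for word, with $\sigma$ and
$\sigma_*\mu$ in place of $\Stab$ and $\theta$ in Lemma~\ref{transfer}. The map
$\rho$ preserves colors on $\bigcup_jE_jC_j$, because $\rho(c)\equiv_{SE_j}c$ for
$c\in C_j$. Each color has the same measure in $X$ as in $Y$, hence also in the
two sets which remain to be matched. We can therefore make the last extension of
$\rho$ one color at a time.
\end{proof}

This contains the theorem on factor actions with parameters in
\cite[Section~2]{Giraud}. Indeed, suppose that $\theta_\alpha=\theta_\beta$ and
that $\pi\colon Y\to X$ is a color-preserving factor map. Then
$\Stab(y)\subseteq\Stab(\pi(y))$, and each $\gamma$ belongs to both sides with the
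same probability. So $\sigma\circ\pi=\sigma$ almost everywhere, and
$\sigma_*\mu=\sigma_*\nu$.

\subsubsection{Hyperfiniteness depends only on the IRS}

By the next proposition, only one of the two actions has to be assumed hyperfinite
in Theorems~\ref{A} and~\ref{colored}. It is due to Elek \cite[Thm.~2]{Elek} and
Lov\'asz (see \cite{Lovasz}). We derive it from Lemma~\ref{transfer} by the
exhaustion argument of \cite[Section~2]{Elek}, which is credited there to
V.~Kaimanovich.

\begin{proposition}\label{local}
If $\alpha$ is hyperfinite and $\theta_\alpha=\theta_\beta$, then $\beta$ is
hyperfinite.
\end{proposition}

\begin{proof}
Fix a symmetric $S$ and $\eps>0$, and let $U\subseteq Y$ have positive measure.
Take an $S$-castle $(F_i,A_i)_i$ in $X$ whose interior has measure greater than
$1-\eps\nu(U)$. By Lemma~\ref{transfer},
\[
\sum_i\int|F_i\setminus F_i^\circ|\,d\nu_{A_i}
<\eps\nu(U)
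=\eps\sum_i\int|\{g\in F_i : gy\in U\}|\,d\nu_{A_i}(y).
\]
So there are an index $i$, a set $D\subseteq F_i$ with
$|F_i\setminus F_i^\circ|<\eps|D|$, and a set $B$ with $\nu(B)>0$ whose points $y$
have the $SF_i$-pattern of $A_i$ and satisfy $\{g\in F_i : gy\in U\}=D$. The
points $gy$, $g\in D$, are distinct, so they lie in disjoint rational intervals of
$Y=[0,1]$. Shrink $B$, keeping $\nu(B)>0$, so that the same intervals serve for
all $y\in B$. The sets $gB$, $g\in D$, are now disjoint subsets of $U$.

Call the sets $Dy$, $y\in B$, \emph{tiles}, and call the points of
$(D\setminus F_i^\circ)B$ \emph{bad}. The bad points have measure less than
$\eps\nu(DB)$. If $z\in DB$ is not bad, then $Sz\cap U$ lies in the tile of $z$.

Start with $U=Y$, remove $DB$ from $U$, and repeat, taking intersections at limit
stages. Each step removes positive measure, so $U$ is null at some countable
ordinal. The set $Z$ of all bad points has measure at most $\eps$. If $z$ and $sz$
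lie in different tiles, where $s\in S$, then the one removed first (either one, in
case of a tie) is bad. Thus $Sz$ lies in the tile of $z$ for almost every
$z\notin SZ$.

Keep finitely many of the sets $DB$, of total measure greater than $1-\eps$. For
each of them, a cyclic ordering of $D$ defines a pmp action of
$\mathbb Z/|D|\mathbb Z$ which rotates the tiles in $DB$ and fixes all other
points. The product $G$ of these groups satisfies $Sz\subseteq Gz$ outside a set
of measure less than $(|S|+1)\eps$.
\end{proof}

\section{Consequences for model theory}\label{s:model}

We follow \cite{BBHU} for continuous logic. In \cite{Giraud} the group is free of
countably infinite rank; here it is any countable group $\Gamma$.

\subsection{The theory \texorpdfstring{$\fA_\theta$}{of actions with a given IRS}}

This subsection recalls the setting of \cite[Section~3]{Giraud}, with proofs. Add
to the language of measure algebras a function symbol for each $\gamma\in\Gamma$.
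Let $\fA_\Gamma$ be the theory of atomless probability measure algebras on which
$\Gamma$ acts by automorphisms. Every separable model is isomorphic to the measure
algebra $\cM_\alpha$ of a pmp action $\alpha$ on a standard probability space
\cite[331L, 425D]{Fremlin}. Consider the terms
\[
t_\gamma(a)=\gamma^{-1}(a\setminus\gamma a)\vee(a\setminus\gamma a)\vee
\gamma(a\setminus\gamma a).
\]

\begin{lemma}\label{support}
In every model of $\fA_\Gamma$, the term $t_\gamma$ has a largest value
$s_\gamma$, and $\gamma$ fixes every element disjoint from $s_\gamma$. In
$\cM_\alpha$, the element $s_\gamma$ is the class of $\{x : \gamma x\ne x\}$.
\end{lemma}

\begin{proof}
In $\cM_\alpha$, the set $t_\gamma(A)$ never contains a fixed point of $\gamma$.
Choose $A$ maximal, up to null sets, subject to $A\cap\gamma A=\varnothing$. Then
$t_\gamma(A)=\gamma^{-1}A\cup A\cup\gamma A$. Suppose that a non-null set of points
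outside $t_\gamma(A)$ were moved by $\gamma$. Separating $x$ from $\gamma x$ by
rational intervals, we would find a non-null set $A'$ of such points with
$A'\cap\gamma A'=\varnothing$, and $A\cup A'$ would contradict maximality. This
proves the lemma for separable models. In an arbitrary model, the element
$s_\gamma$ of any separable elementary substructure has the required properties by
elementarity.
\end{proof}

We call $s_\gamma$ the \textbf{support} of $\gamma$. It is unchanged in elementary
extensions and fixed by automorphisms, so it belongs to $\dcl(\varnothing)$. From
$g\,t_\gamma(a)=t_{g\gamma g^{-1}}(ga)$ we get $gs_\gamma=s_{g\gamma g^{-1}}$.

The theory $\fA_\theta$ consists of $\fA_\Gamma$ and, for each finite
$D\subseteq\Gamma$, the axiom
\[
\sup_{(a_\gamma)_{\gamma\in D}}\mu\Bigl(\bigwedge_{\gamma\in D}t_\gamma(a_\gamma)\Bigr)
=\theta(\{H : H\cap D=\varnothing\}).
\]
The left side is $\mu(\bigwedge_{\gamma\in D}s_\gamma)$. By inclusion--exclusion,
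$\cM_\alpha\models\fA_\theta$ if and only if $\theta_\alpha=\theta$.

From now on $\theta$ is hyperfinite. By Proposition~\ref{local}, every separable
model of $\fA_\theta$ then comes from a hyperfinite action.

\subsection{Completeness, model completeness and quantifier elimination}

For a tuple $\bar a=(a_k)_k$ in a model, let $\bar a^*$ be the indexed family
consisting of all the $\gamma a_k$ and all the $s_\gamma$. Two families have the
\textbf{same distribution} if corresponding finite meets have equal measures.

\begin{theorem}\label{types}
Let $\bar a$ and $\bar b$ be tuples, possibly empty or infinite, in models $\cM$
and $\cN$ of $\fA_\theta$. If $\bar a^*$ and $\bar b^*$ have the same
distribution, then $(\cM,\bar a)\equiv(\cN,\bar b)$.
\end{theorem}

\begin{proof}
We may assume that the tuples are finite and, by L\"owenheim--Skolem, that
$\cM=\cM_\alpha$ and $\cN=\cM_\beta$. Color $x\in X$ by $\{k : x\in a_k\}$ and
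$y\in Y$ by $\{k : y\in b_k\}$. The name of a point records which members of
$\bar a^*$, or of $\bar b^*$, contain it. So the hypothesis says that
$\sigma_*\mu=\sigma_*\nu$.

By Theorem~\ref{colored}, there are actions $\beta_n=\rho_n^{-1}\beta\rho_n$ on
$X$ with $(\cM_{\beta_n},\bar a)\cong(\cM_\beta,\bar b)$ such that
$\mu(\{x : \gamma^{\beta_n}x\neq\gamma^\alpha x\})\to0$ for each $\gamma$. Hence
$\gamma^{\beta_n}\to\gamma^\alpha$ uniformly on the measure algebra. Uniform
convergence is preserved by composition with uniformly continuous maps and by
taking suprema and infima. By induction on terms and formulas,
$\psi^{\cM_{\beta_n}}\to\psi^{\cM_\alpha}$ uniformly for every formula $\psi$.
Therefore
\[
\psi^{\cM_\alpha}(\bar a)=\lim_n\psi^{\cM_{\beta_n}}(\bar a)=\psi^{\cM_\beta}(\bar b).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The axioms fix the distribution of $(s_\gamma)_\gamma$, so completeness is
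Theorem~\ref{types} for the empty tuple.

Let $\cM\subseteq\cN$ be models. The element $s_\gamma^{\cM}$ is a value of
$t_\gamma$ in $\cN$, so it lies below $s_\gamma^{\cN}$. The two have the same
measure and are therefore equal. Thus, for $\bar a$ in $\cM$, the family
$\bar a^*$ is the same in both models, and Theorem~\ref{types} gives
$\cM\preceq\cN$.

Once the $s_\gamma$ are named, the quantifier-free type of $\bar a$ determines the
distribution of $\bar a^*$, hence the type of $\bar a$. This is equivalent to
quantifier elimination \cite[Section~13]{BBHU}.
\end{proof}

\subsection{Stability and independence}

We work with small subsets of a universal domain $\cU$ for $\fA_\theta$. Let $[A]$
be the closed subalgebra generated by $\Gamma A$ and the supports. It is
$\Gamma$-invariant and contained in $\dcl(A)$, and $[AB]$ is generated by $[A]$
and $[B]$. Write $\PP_C$ for conditional probability with respect to $[C]$.

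\begin{definition}
We write $A\ind_CB$ if $\PP_C(a\wedge b)=\PP_C(a)\,\PP_C(b)$ for all $a\in[A]$ and
$b\in[B]$.
\end{definition}

By \cite[Prop.~5.6]{Kallenberg}, this is equivalent to
\begin{equation}\label{doob}
\PP_{BC}(a)=\PP_C(a)\qquad\text{for all }a\in[A].
\end{equation}

As in \cite{Giraud}, we use the following criterion \cite[Section~14]{BBHU}. If a
ternary relation on the small subsets of a universal domain of a countable
complete theory has the seven properties listed below, then the theory is stable
and the relation is non-dividing independence. The verification follows
\cite{BenYaacov,Giraud}.

\begin{proof}[Proof of Theorem \ref{C}]\leavevmode
\begin{enumerate}
\item \textit{Invariance under automorphisms of $\cU$.} This is clear.

\item \textit{Symmetry in $A$ and $B$.} This is also clear.

\item \textit{Transitivity: $A\ind_CBD$ if and only if $A\ind_CB$ and
$A\ind_{BC}D$.} Use \eqref{doob} and the tower property of conditional expectation
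for $[C]\subseteq[BC]\subseteq[BCD]$.

\item \textit{Finite character: $A\ind_CB$ if and only if $\bar a\ind_CB$ for all
finite $\bar a\subseteq A$.} The union of the algebras $[\bar a]$ is dense in
$[A]$.

\item \textit{Local character: for finite $\bar a$ and any $B$, there is a
countable $B_0\subseteq B$ with $\bar a\ind_{B_0}B$.} Let $a$ range over a
countable dense subset of $[\bar a]$. The functions $\PP_B(a)$ are all
$[B_0]$-measurable for some countable $B_0\subseteq B$, and \eqref{doob} applies.

\item \textit{Stationarity: if $\tp(A/C)=\tp(A'/C)$, $A\ind_CB$ and $A'\ind_CB$,
then $\tp(A/BC)=\tp(A'/BC)$.} (The criterion asks for this only when $C$ is a
model.) Some automorphism $a\mapsto a'$ of $\cU$ fixes $[C]$ pointwise and sends
$A$ to $A'$, so $\PP_C(a)=\PP_C(a')$. For $a\in[A]$ and $d\in[BC]$, \eqref{doob}
gives
\[
\mu(a\wedge d)=\int_d\PP_C(a)=\int_d\PP_C(a')=\mu(a'\wedge d).
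\]
Hence Theorem~\ref{types} applies to the tuples $ABC$ and $A'BC$.

\item \textit{Extension: for all $A,B,C$ there is $A'$ with $\tp(A'/C)=\tp(A/C)$
and $A'\ind_CB$.} Take a small $\cM\preceq\cU$ containing $A$, $B$ and $C$. Let
$\cN$ be the relatively independent product of two copies of $\cM$ over $[C]$
\cite[Construction~2.3]{BenYaacov}. This is the measure algebra generated by $\cM$
and a copy $\cM'=\{b' : b\in\cM\}$, where $c'=c$ for $c\in[C]$ and
\[
\mu(a\wedge b')=\int\PP_C(a)\,\PP_C(b)\qquad(a,b\in\cM).
\]
It is atomless because $\cM$ is. As $[C]$ is $\Gamma$-invariant, so is this
formula, and the actions on $\cM$ and $\cM'$ extend to an action on $\cN$.

The element $s_\gamma^{\cM}$ lies in $[C]$, and $\gamma$ fixes every element
disjoint from it in $\cM$ and in $\cM'$, hence in $\cN$. So all values of
$t_\gamma$ in $\cN$ lie below it, and $s_\gamma^{\cN}=s_\gamma^{\cM}$. Thus
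$\cN\models\fA_\theta$. By Theorem~\ref{B} and saturation we may assume
$\cM\preceq\cN\preceq\cU$. The copy $A'\subseteq\cM'$ of $A$ has the type of $A$
over $C$ by Theorem~\ref{types}, and $A'\ind_CB$ by construction.
\end{enumerate}

It remains to see that $\dcl(C)\subseteq[C]$ for every $C$. Let $a\in\dcl(C)$. It
is the only realization of its type over $C$, so extension gives $a\ind_Ca$, and
$\PP_C(a)^2=\PP_C(a)$. Then
$\|1_a-\PP_C(a)\|_2^2=\mu(a)-\int\PP_C(a)^2=0$, which means that $a\in[C]$.
\end{proof}

\end{document}
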